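# Comparing local Carnot groups: a short proof and the sharp exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Karmanova and Vodopyanov [KV] compares the nilpotent approximations of a $C^{1,\alpha}$ Carnot–Carathéodory space at two nearby points. We give a self-contained proof of this comparison from one linear differential equation, two uses of Gronwall's inequality, and associativity. The printed statement needs a correction: its factor $\rho(u,u')^{\alpha/M}$, with $\rho$ the Riemannian distance and $M$ the depth, fails even for a polynomial frame. We prove the printed estimate for every pair $(M,\alpha)$ for which it is true. For all pairs we prove it with the intrinsic quasidistance in place of $\rho$, and we find the optimal power of $\rho$.

## 1. Introduction

### Setting

Let $X_1,\dots,X_N$ be a $C^1$ frame on an open subset of a Riemannian manifold with distance $\rho$. Each $X_i$ has a degree $n_i\in\{1,\dots,M\}$, and
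$$[X_i,X_j]=\sum_{n_k\le n_i+n_j}c_{ij}^kX_k .$$
No bracket-generating condition is needed. For $x\in\mathbb R^N$ put
$$|x|=\max_i|x_i|,\qquad \|x\|=\max_i|x_i|^{1/n_i},\qquad \delta_\varepsilon x=(\varepsilon^{n_i}x_i)_i,$$
$$X_x=\sum_i x_iX_i,\qquad \theta_p(x)=\exp(X_x)(p).$$

As in [KV], we work in a small relatively compact coordinate neighbourhood $\Omega$. By the inverse function theorem we may assume that, for some $r_0\le1$, every $\theta_p$ with $p\in\Omega$ is a $C^1$ diffeomorphism of $\{|x|<r_0\}$ onto a set containing $\Omega$, and that $\rho(p,\theta_px)\asymp|x|$. The quasidistance called $d_\infty$ in [KV] is
$$d(p,q)=\|\theta_p^{-1}q\|.$$
It satisfies $\rho\lesssim d\lesssim\rho^{1/M}$.

Define a bracket on $\mathbb R^N$ by
$$[e_i,e_j]_u=\sum_{n_k=n_i+n_j}c_{ij}^k(u)\,e_k .$$
It is a nilpotent Lie bracket; Lemma 3 reproves this. Let $*_u$ be its Campbell–Hausdorff product. The *nilpotentized field* $\widehat X^u_y$ is the image under $\theta_u$ of the left-invariant field of $(\mathbb R^N,*_u)$ with value $y$ at $0$. Its flow and the quasidistance of the *local Carnot group* at $u$ are
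$$\exp(\widehat X^u_y)(\theta_ux)=\theta_u(x*_uy),\qquad d^u(\theta_ux,\theta_uy)=\|(-x)*_uy\|. \tag{1}$$

Finally, put
$$\sigma(p,q)=\max_{i,j}\big|[e_i,e_j]_p-[e_i,e_j]_q\big| .$$
Fix a continuous, increasing, concave function $\omega$ with $\omega(0)=0$, $\omega(t)\ge t$ on $[0,1]$, and $\sigma(p,q)\le\omega(d(p,q))$. One exists because the $c_{ij}^k$ are bounded and uniformly continuous on $\Omega$. For a $C^{1,\alpha}$ frame with $\alpha>0$ we take $\omega(t)=Ct^\alpha$.

### Results

**Theorem 1.** *Let $U\subset\Omega$ be compact and $Q\in\mathbb N$. There are $\varepsilon_0,L>0$ with the following property. Suppose that*
$$0<\varepsilon\le\varepsilon_0,\quad u\in U,\quad d(u,u')\le\varepsilon,\quad d(u,v)\le\varepsilon,\quad |w_1|,\dots,|w_Q|\le1 .$$
*Starting at $v$, follow the fields $\widehat X^u_{\delta_\varepsilon w_1},\dots,\widehat X^u_{\delta_\varepsilon w_Q}$ in turn, each for unit time, and call the endpoint $W$. Define $W'$ in the same way using $\widehat X^{u'}$, and $V$ using $X$. Put $\bar d=\max\{d,d^u,d^{u'}\}$. Then:*

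**(a)** $\bar d(W,W')\le L\varepsilon\,\omega(d(u,u'))^{1/M}$.

**(b)** $\bar d(W,V)\le L\varepsilon\,\omega(\varepsilon)^{1/M}$.

**(c)** *If the frame is $C^{1,\alpha}$ with $0<\alpha\le1$, then*
$$\bar d(W,W')\le L\varepsilon\,\rho(u,u')^{\beta/M},\qquad \beta=\min\Big\{\frac{\alpha}{M-1},\frac1M\Big\}\quad(\beta=1\text{ if }M=1).$$

The normalization of the constants to $1$ loses nothing. If $d(u,u')$ and $d(u,v)$ are $O(\varepsilon)$ and the $w_j$ are bounded, apply the theorem at the scale $\max_j\{d(u,u'),d(u,v),\|\delta_\varepsilon w_j\|\}=O(\varepsilon)$. This scale is below $\varepsilon_0$ when $\varepsilon$ is small. It is also below $\varepsilon_0$ for all $\varepsilon\le1$ when the points and the $w_j$ range over small neighbourhoods.

**Theorem 2.** *For every $M\ge2$ and $0<\alpha\le1$ there is a bracket-generating $C^{1,\alpha}$ frame of depth $M$, polynomial if $\alpha=1$, for which none of the exponents in (a), (b), (c) can be increased. This holds already for $Q=1$.*

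### Relation to the printed theorem

The main theorem of [KV] is the theorem of its introduction, restated there as Theorem 2.4.1 and, for chains, as Theorem 2.3.1. It bounds $\max\{d^u,d^{u'}\}(W,W')$ by a uniform $o(\varepsilon)$ if $\alpha=0$, and by
$$L\varepsilon\,\rho(u,u')^{\alpha/M}\qquad\text{if }\alpha>0. \tag{KV}$$

- The case $\alpha=0$ follows from (a).
- If $M=1$, or if $M=2$ and $\alpha\le\frac12$, then (KV) follows from (c).
- In all remaining cases $\beta<\alpha$, so **(KV) is false as printed**, by Theorem 2. Part (a) gives the same formula with $d(u,u')$ in place of $\rho(u,u')$, and (c) gives the best power of $\rho$.

The consequence $O(\varepsilon^{1+\alpha/M})$ drawn in [KV, Corollary 2.4.3] follows from (a) for all $M$ and $\alpha>0$. Part (b) is [KV, Theorem 2.7.1], the estimate from which the Chow and Ball–Box theorems are derived there. So the correction does not affect these applications.

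### Earlier work and what is new

For smooth fields, nilpotent approximation goes back to Rothschild and Stein [RS], and the metric estimates to Bellaïche [B] and Gromov [G]. Choi and Ponge [CP] show, for smooth fields, that a change of base point is approximated by the tangent group law.

In low regularity, the argument of [KV] passes through:

1. the Jacobi identity, proved by mollification;
2. Hölder dependence of solutions of differential equations on parameters;
3. Gromov's theorem on the convergence of rescaled fields;
4. the quasi-triangle inequality, proved by contradiction;
5. comparisons at unit scale, at scale $\varepsilon$, and along chains.

Gromov's theorem was later proved by Karmanova [K1] for $C^{1,\alpha}$ fields, and by Greshnov [Gr] for $C^1$ fields using smoothed fields and the Arzelà–Ascoli theorem. Approximation estimates under minimal smoothness appear in [K2, KV2]. The known bounds of type (b) are $O(\varepsilon^{1+\alpha/M})$ and, for $C^1$ fields, $o(\varepsilon)$. For these later works I rely on their abstracts and on the accounts in [BV, §1.3] and [S, §2].

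Here the five steps are replaced by one composition formula, (6) below. Its error is proportional to *either* of the two factors, and this turns a change of base point into a short algebraic calculation. The Jacobi identity, Gromov's theorem and the quasi-triangle inequality come out along the way. There is no smoothing, no extraction of subsequences, and no Campbell–Hausdorff expansion for the $X_i$. This proof, the bounds (a) and (c), and Theorem 2 are, to my knowledge, new.

Several ingredients are old. Equation (4) is a linear form of the classical equation for the differential of the exponential map; see [TW, SS] for its use with variable structure functions. The antisymmetric displacement $\ell$ is a rescaling of the map $\Theta$ of [RS]. Obtaining the tangent group law as a limit is an idea from [B]. Rescaling combined with Gronwall's inequality is standard; see [LNT] for recent refinements on Lie groups.

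## 2. Notation and the model product

In Sections 2–4, $\varepsilon$ is small and all points lie in a fixed compact subset of $\Omega$. For Theorem 1 a compact neighbourhood of $U$ suffices, since every curve used stays within Riemannian distance $O(\varepsilon)$ of $U$. The constants in $O(\cdot)$ and the threshold for $\varepsilon$ depend only on the frame, $\omega$, this compact set, $Q$, and the bounds in the hypotheses.

Define the rescaled frame and the rescaled displacement by
$$Y_y=X_{\delta_\varepsilon y},\qquad \ell(p,q)=\delta_{1/\varepsilon}\theta_p^{-1}(q).$$
Thus $q=\exp(Y_{\ell(p,q)})(p)$ and $d(p,q)=\varepsilon\|\ell(p,q)\|$. Reversing the flow gives
$$\ell(q,p)=-\ell(p,q).$$
Write $p\sim q$ if $\ell(p,q)=O(1)$. In that case $\sigma(p,q)=O(\omega(\varepsilon))$, by concavity of $\omega$.

Errors will be measured by the norm
$$\nu(y)=\omega(\varepsilon)|y|'+\varepsilon|y|\le2\omega(\varepsilon)|y|,\qquad |y|'=\max_{n_i<M}|y_i| ,$$
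with $|y|'=0$ if $M=1$. Only (c) needs this refinement. For (a) and (b) one may read $\omega(\varepsilon)|y|$ for $\nu(y)$ throughout.

We now construct $*_p$ without assuming the Jacobi identity. Lemma 3 will identify it with the product of Section 1. The operator $\operatorname{ad}_x=[x,\cdot\,]_p$ raises degrees, so it is nilpotent. Hence
$$Z^p_y(x)=\Big(\int_0^1e^{-s\operatorname{ad}_x}\,ds\Big)^{-1}y=y+\tfrac12[x,y]_p+\cdots$$
is a polynomial in $\operatorname{ad}_x$ applied to $y$. Each component of $Z^p_y(x)$ involves only coordinates of $x$ of lower degree. So the problem
$$\dot\xi=Z^p_y(\xi),\qquad \xi(0)=x,$$
is solved by successive integration. Define $x*_py=\xi(1)$; then $\xi(t)=x*_p(ty)$. We record three properties.

- The product is a fixed polynomial in $x$, $y$ and the coefficients of $[\cdot,\cdot]_p$. In particular, it is uniformly Lipschitz on bounded sets. The dilations preserve the bracket, so they preserve the product.
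- We have $x*_p0=x$. Also $(sy)*_p(ty)=(s+t)y$, because $Z^p_y(sy)=y$.
- The bracket ignores the degree-$M$ coordinates of its arguments. Hence so does the polynomial $x*_py-x-y$, which vanishes at $y=0$. Therefore, for bounded $x$ and $y$,
$$x*_py-x*_qy=O\big(\sigma(p,q)\,|y|'\big). \tag{2}$$

## 3. The composition formula

**Lemma 1.** *In the chart $\Phi(x)=\exp(Y_x)(p)$, the field $Y_y$ equals $Z^p_y(x)+O(\nu(y))$ for bounded $x$.*

*Proof.* Write $[Y_x,Y_h](q)=Y_{a_q(x,h)}(q)$. The bilinear map $a_q$ has the bounded coefficients $\varepsilon^{n_i+n_j-n_k}c_{ij}^k(q)$. Along the curve $\gamma(t)=\Phi(tx)$, $0\le t\le1$, we have
$$a_{\gamma(t)}(x,h)=[x,h]_p+O(\nu(h)). \tag{3}$$
Indeed, the terms with $n_k<n_i+n_j$ carry a factor $\varepsilon$. In the other terms $n_j<M$, and the coefficient differs from its value at $p$ by $O(\omega(\varepsilon))$, because $\gamma(t)\sim p$.

Let $J(t)=\partial_s|_{s=0}\exp(tY_{x+sh})(p)$. In smooth coordinates on $\Omega$, the variational equation is
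$$\dot J=DY_x\,J+Y_h,\qquad J(0)=0.$$
Write $J(t)=Y_{b(t)}(\gamma(t))$. Since the frame is $C^1$, so is $b$, and $\dot J=Y_{\dot b}+DY_b\,Y_x$. Comparing the two expressions gives $Y_{\dot b}=Y_h-[Y_x,Y_b]$, that is,
$$\dot b=h-a_{\gamma(t)}(x,b),\qquad b(0)=0. \tag{4}$$

If $a_{\gamma(t)}$ is replaced by $[\cdot,\cdot]_p$, the solution is $\hat b(t)=\int_0^te^{-s\operatorname{ad}_x}h\,ds$. Choose $h=Z^p_y(x)$, so that $\hat b(1)=y$. Then $\hat b(t)$ is a polynomial in $\operatorname{ad}_x$ applied to $y$, with constant term $ty$. So $\hat b(t)=ty+O(|y|')$, and hence $\nu(\hat b(t))=O(\nu(y))$. By (3),
$$\tfrac{d}{dt}(b-\hat b)=-a_{\gamma(t)}(x,b-\hat b)+O(\nu(y)).$$
Gronwall's inequality gives $b(1)=y+Ey$, where $E$ is linear and $Ey=O(\nu(y))$. Since $J(1)=D\Phi(x)h$, we have shown that
$$D\Phi(x)\,Z^p_y(x)=Y_{(I+E)y}(\Phi(x))\qquad\text{for all }y.$$
For small $\varepsilon$ the operator norm of $E$ is at most $\frac12$. To finish, replace $y$ by
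$$(I+E)^{-1}y=y-(I+E)^{-1}Ey=y+O(\nu(y)).\qquad\square$$

**Lemma 2.** *If $u\sim p$, $p\sim q$ and $q\sim r$, then*
$$\ell(p,r)=\ell(p,q)*_u\ell(q,r)+O\big(\nu(\ell(q,r))\big). \tag{5}$$
*In particular, $p\sim r$.*

*Proof.* By (2) it suffices to treat $u=p$. Put $x=\ell(p,q)$, $y=\ell(q,r)$ and $\xi(t)=\ell(p,\exp(tY_y)(q))$. Then $\xi(0)=x$ and $\xi(1)=\ell(p,r)$.

Choose $R=O(1)$ such that $|x*_p(ty)|\le R-1$ for $0\le t\le1$. As long as $|\xi|\le R$, Lemma 1 gives $\dot\xi=Z^p_y(\xi)+O(\nu(y))$. The field $Z^p_y$ is uniformly Lipschitz on this cube, so Gronwall's inequality gives
$$\xi(t)=x*_p(ty)+O(\nu(y)).$$
For small $\varepsilon$ the error is less than $1$. Thus $|\xi|$ never reaches $R$, and the estimate holds at $t=1$. $\square$

**Lemma 3.** *The bracket $[\cdot,\cdot]_u$ is a Lie bracket, and $*_u$ is its Campbell–Hausdorff product.*

*Proof.* Write $*=*_u$ and fix $x,y,z$. For small $\varepsilon$, choose $p,q,r$ with $\ell(u,p)=x$, $\ell(p,q)=y$ and $\ell(q,r)=z$. Use (5) to compute $\ell(u,r)$, splitting first at $q$ and then instead at $p$. This gives
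$$(x*y)*z=x*(y*z)+O(\omega(\varepsilon)).$$
The two products do not depend on $\varepsilon$, so they are equal.

Hence $(\mathbb R^N,*)$ is a Lie group with unit $0$ and inverse $x\mapsto-x$. Its exponential map is the identity, since the lines $t\mapsto ty$ are one-parameter subgroups. Its left-invariant fields are $\partial_t|_{t=0}\,x*(ty)=Z^u_y(x)$. Their bracket at $0$ is
$$[Z^u_x,Z^u_y](0)=\tfrac12[x,y]_u-\tfrac12[y,x]_u=[x,y]_u .\qquad\square$$

Now apply (5) to the reversed triple $r,q,p$. Since $\ell$ is antisymmetric and $(-y)*_u(-x)=-(x*_uy)$, we obtain (5) again, this time with error $O(\nu(\ell(p,q)))$. So for all $p,q,r\sim u$,
$$\boxed{\ \ell(p,r)=\ell(p,q)*_u\ell(q,r)+O\big(\min\{\nu(\ell(p,q)),\ \nu(\ell(q,r))\}\big).\ } \tag{6}$$

## 4. Proof of Theorem 1

Write $*=*_u$ and $*'=*_{u'}$. By Lemma 2, all the points below are $\sim u$ and $\sim u'$.

**From coordinates to distances.** Apply (5) to the triple $u,p,q$ and multiply on the left by $-\ell(u,p)$:
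$$(-\ell(u,p))*\ell(u,q)=\ell(p,q)+O\big(\omega(\varepsilon)|\ell(p,q)|\big). \tag{7}$$
For small $\varepsilon$, the left side therefore has norm comparable to $|\ell(p,q)|$. The same holds with $u',*'$ in place of $u,*$. Since $\|y\|=O(|y|^{1/M})$ for bounded $y$, formula (1) gives $\bar d(p,q)=O(\varepsilon|\ell(p,q)|^{1/M})$. The left side of (7) is also $O(|\ell(u,p)-\ell(u,q)|)$, because the product is Lipschitz. Hence
$$\bar d(p,q)=O\big(\varepsilon\,|\ell(u,p)-\ell(u,q)|^{1/M}\big). \tag{8}$$

**Changing the base point.** Put
$$z=\ell(u,u'),\qquad x=\ell(u,v),\qquad x'=\ell(u',v),\qquad w=w_1*\cdots*w_Q,$$
and let $\eta=\nu(z)+\sigma(u,u')$. By (1) and (2),
$$\ell(u,W)=x*w,\qquad \ell(u',W')=x'*'w_1*'\cdots*'w_Q=x'*w+O(\eta).$$
Apply (6) to the triples $u,u',v$ and $u,u',W'$:
$$x=z*x'+O(\eta),\qquad \ell(u,W')=z*(x'*w)+O(\eta).$$
By associativity, $\ell(u,W')=\ell(u,W)+O(\eta)$. So (8) gives
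$$\bar d(W,W')=O(\varepsilon\,\eta^{1/M}).$$
For (a) and (c) it remains to bound $\eta$.

**(a)** Let $s=d(u,u')\le\varepsilon$. Then $|z|\le\|z\|=s/\varepsilon\le1$. By concavity, $\nu(z)\le2\omega(\varepsilon)s/\varepsilon\le2\omega(s)$. Thus $\eta\le3\omega(s)$.

**(c)** Let $\rho=\rho(u,u')$. Then $\sigma(u,u')=O(\rho^\alpha)$ and $\varepsilon^{n_i}|z_i|=O(\rho)$ for every $i$. Since $|z|\le1$,
$$\varepsilon|z|\le(\varepsilon^M|z|)^{1/M}=O(\rho^{1/M}),\qquad \varepsilon^\alpha|z|'\le(\varepsilon^{M-1}|z|')^{\alpha/(M-1)}=O(\rho^{\alpha/(M-1)}).$$
The second term is absent if $M=1$, and then $\sigma=0$ as well. In all cases $\eta=O(\rho^\beta)$.

**(b)** The consecutive vertices of the path from $v$ to $V$ have displacements $w_1,\dots,w_Q$. So $Q$ applications of (5) give
$$\ell(u,V)=x*w+O(\omega(\varepsilon))=\ell(u,W)+O(\omega(\varepsilon)).$$
Now apply (8). $\square$

**By-products.** The proof also contains the other statements singled out in the introduction of [KV], all for $C^1$ frames.

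- Lemma 1 with $y=e_i$, pushed forward by $\theta_p$, is Gromov's convergence theorem (statement A), with the uniform rate $\omega(\varepsilon)$.
- Lemma 2 with $\varepsilon=\max\{d(p,q),d(q,r)\}$ gives the quasi-triangle inequality (statement B). If this $\varepsilon$ exceeds the threshold, the inequality is trivial because $d\le1$.
- Statement C is (b) with $Q=1$.

Moreover, (7) and the inequality $\big|\|x\|-\|y\|\big|\le\|x-y\|$ give the local approximation theorem:
$$|d^u(p,q)-d(p,q)|=O\big(\varepsilon\,\omega(\varepsilon)^{1/M}\big)\qquad\text{for }p,q\sim u.$$

## 5. Proof of Theorem 2

Work near the origin of Euclidean $\mathbb R^{M+1}$, with coordinates $(t,y_1,\dots,y_M)$ and standard basis $e_0,\dots,e_M$. Choose $f$ with $f^{(M-2)}(t)=t+|t|^{1+\alpha}$, and put
$$X_0=\partial_t,\qquad X_M=(1+t)\,\partial_{y_M},$$
$$X_j=\sum_{k=j}^{M-1}\frac{t^{k-j}}{(k-j)!}\,\partial_{y_k}+f^{(j-1)}(t)\,\partial_{y_M}\qquad(1\le j\le M-1).$$
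Give $X_0$ degree $1$, and give $X_j$ degree $j$ for $j\ge1$. This frame is $C^{1,\alpha}$, and it is polynomial if $\alpha=1$. Up to order, its only nonzero brackets are
$$[X_0,X_j]=X_{j+1}\quad(1\le j\le M-2),$$
$$[X_0,X_{M-1}]=\frac{f^{(M-1)}(t)}{1+t}X_M,\qquad [X_0,X_M]=\frac1{1+t}X_M .$$
Since $f^{(M-1)}(0)=1$, the frame satisfies all the conditions of [KV, Definition 2.1.1] near $0$, including the bracket-generating condition.

Let $p$ be a point with $t=0$. Then $e_0,e_{M-1},e_M$ span a Heisenberg subalgebra for $[\cdot,\cdot]_p$, with $[e_0,e_{M-1}]_p=e_M$. On it, $x*_py=x+y+\frac12[x,y]_p$. For $s\ge0$, direct integration gives
$$\theta_p(se_0+ae_{M-1}+be_M)=p+se_0+ae_{M-1}+\Big[a\Big(\frac s2+\frac{s^{1+\alpha}}{2+\alpha}\Big)+b\Big(1+\frac s2\Big)\Big]e_M. \tag{9}$$

Take
$$Q=1,\qquad w_1=e_0,\qquad u=v=0,\qquad u'=\varepsilon^me_m,\qquad m\in\{M-1,M\}.$$
By (9), we have $d(u,u')=\varepsilon$, $\rho(u,u')=\varepsilon^m$ and $v=\theta_{u'}(-\varepsilon^me_m)$. Also $V=W=\varepsilon e_0$. By (1),
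$$W'=\begin{cases}\theta_{u'}\big(\varepsilon e_0-\varepsilon^{M-1}e_{M-1}+\tfrac12\varepsilon^Me_M\big),&m=M-1,\\[2pt] \theta_{u'}\big(\varepsilon e_0-\varepsilon^Me_M\big),&m=M.\end{cases}$$
So (9) gives $W'=\varepsilon e_0+he_M$, where
$$h=-\frac{\varepsilon^{M+\alpha}}{2+\alpha}+\frac{\varepsilon^{M+1}}4\quad\text{if }m=M-1,\qquad h=-\frac{\varepsilon^{M+1}}2\quad\text{if }m=M.$$
In the first case $\frac1{12}\varepsilon^{M+\alpha}\le|h|\le\frac12\varepsilon^{M+\alpha}$ for $\varepsilon\le1$.

By (9) once more, $W'=\theta_u\big(\varepsilon e_0+\frac{h}{1+\varepsilon/2}e_M\big)$. Since $e_M$ is central,
$$d^u(W,W')=\Big(\frac{|h|}{1+\varepsilon/2}\Big)^{1/M}\asymp\begin{cases}\varepsilon^{1+\alpha/M}=\varepsilon\,\rho(u,u')^{\frac{\alpha}{M(M-1)}},&m=M-1,\\[2pt] \varepsilon^{1+1/M}=\varepsilon\,\rho(u,u')^{\frac1{M^2}},&m=M.\end{cases}$$

Let $\varepsilon\to0$. The first line shows that (a) is sharp. Since $V=W$, it also shows that (b) is sharp, after exchanging the names of $u$ and $u'$. The two lines together show that $\beta$ cannot be increased in (c). $\square$

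These examples meet the hypotheses of [KV] literally. Exchanging $u$ and $u'$ gives $d(u,u')=d(u,v)=\varepsilon$, and rescaling $\varepsilon$ by a constant puts $w_1$ in any prescribed neighbourhood of $0$. The gap in [KV] is in Step 3 of the proof of Theorem 2.4.1. That step needs a lower Lipschitz bound, independent of $\varepsilon$, for the exponential map in the rescaled variables. In the Riemannian metric this bound is only of order $\varepsilon^M$.

## References

- **[B]** A. Bellaïche, The tangent space in sub-Riemannian geometry, in *Sub-Riemannian Geometry*, Birkhäuser, 1996, 1–78.
- **[BV]** S. Basalaev and S. Vodopyanov, Approximate differentiability of mappings of Carnot–Carathéodory spaces, *Eurasian Math. J.* 4:2 (2013), 10–48; arXiv:1206.5197.
- **[CP]** W. Choi and R. Ponge, Privileged coordinates and nilpotent approximation for Carnot manifolds, II. Carnot coordinates, arXiv:1703.05494.
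- **[G]** M. Gromov, Carnot–Carathéodory spaces seen from within, in *Sub-Riemannian Geometry*, Birkhäuser, 1996.
- **[Gr]** A. Greshnov, Proof of Gromov's theorem on homogeneous nilpotent approximation for vector fields of class $C^1$, *Mat. Tr.* 15:2 (2012), 72–88.
- **[K1]** M. Karmanova, Convergence of scaled vector fields and local approximation theorem on Carnot–Carathéodory spaces and applications, *Dokl. Math.* 84 (2011).
- **[K2]** M. Karmanova, Fine properties of basis vector fields on Carnot–Carathéodory spaces under minimal assumptions on smoothness, *Siberian Math. J.* 55 (2014), 87–99.
- **[KV]** M. Karmanova and S. Vodopyanov, Geometry of Carnot–Carathéodory spaces, differentiability and coarea formula, arXiv:0804.3291 (2008). All statements and numbers cited refer to the arXiv text.
- **[KV2]** M. Karmanova and S. Vodopyanov, On local approximation theorem on equiregular Carnot–Carathéodory spaces, in *Geometric Control Theory and Sub-Riemannian Geometry*, Springer, 2014.
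- **[LNT]** E. Le Donne, S. Nicolussi Golo and A. Tettamanti, Quantitative versions of Pansu asymptotic theorem and of Mitchell tangent theorem, arXiv:2601.21509.
- **[RS]** L. Rothschild and E. Stein, Hypoelliptic differential operators and nilpotent groups, *Acta Math.* 137 (1976), 247–320.
- **[S]** S. Selivanova, Metric geometry of nonregular weighted Carnot–Carathéodory spaces, arXiv:1206.6608.
- **[SS]** B. Stovall and B. Street, Coordinates adapted to vector fields: canonical coordinates, arXiv:1709.04528.
- **[TW]** T. Tao and J. Wright, $L^p$ improving bounds for averages along curves, *J. Amer. Math. Soc.* 16 (2003), 605–638.
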